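\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}{\large\bf Random turns walkers and permutations without tableaux}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{quote}
Closed walks of $p$ adjacent vicious walkers, with $n$ left and $n$ right steps taken one at a time in any prescribed order, are equinumerous with the permutations of $n$ symbols having no increasing subsequence longer than $p$. This theorem of Forrester is proved by identifying both numbers with one coefficient of a Laurent polynomial. The integration of an exponential takes the place of the Robinson--Schensted correspondence. The GUE soft edge law for the leading walkers is then also derived directly.
\end{quote}
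}

Domain walls in a planar system wander but cannot cross. Fisher \cite{Fi} modelled them by vicious walkers, that is, particles on the integer lattice which are forbidden to share a site. In the random turns version \cite{Fi,Fo91} a single walker moves at each time step, to a vacant neighbouring site on its left ($L$) or right ($R$). A walk of the whole system thus determines a sequence of $L$'s and $R$'s.

This Letter concerns two results of Forrester \cite{Fo} on $p$ walkers which start at the sites $1,\dots,p$ and are back there after $2n$ steps. The main one \cite[Propositions 1 and 2]{Fo} says that every sequence of $n$ $L$'s and $n$ $R$'s is realized by exactly $f_{np}$ such walks, where $f_{np}$ counts the permutations of $\{1,\dots,n\}$ with no increasing subsequence longer than $p$. Its proof occupies equations (\ref{step})--(\ref{end}) below. The other \cite[Proposition 3]{Fo} gives the scaling limit of the maximum displacements for the sequence $L^nR^n$. There it is quoted from the theory of random tableaux; here it is proved, after the main result.

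The original proof of the enumeration treats $L^nR^n$ by the Robinson--Schensted correspondence \cite{Sc}, and reaches the other sequences by local moves on paths. Novak \cite{No} replaced these moves by the commutativity of the two step operators, which gives the simplest proof we know of. Its substance still lies in Schensted's theorem. For that one must define row insertion, check that it produces tableaux, invert it, and interpret the first row. We keep only the last item, in the form of patience sorting \cite{Ha,AD}, and give up having a bijection. Proofs without tableaux also exist, for the equivalent determinant formula of Gessel \cite{Ge}. Gessel, Weinstein and Wilf \cite{GWW} construct a sign-reversing involution. Closest to ours is the proof of Bousquet-M\'elou \cite{BM}, who turns a discrete form of patience sorting into a functional equation with $p-1$ catalytic variables and solves it by the kernel method. We use continuous variables and condition on the first step rather than the last. The resulting recurrence has a solution that can be checked in a few lines.

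We begin with the walks, using the algebraic form of the reflection principle (see e.g.\ \cite{GZ}). For $l\in\mathbb Z^p$ write $z^l=z_1^{l_1}\cdots z_p^{l_p}$, and let $[z^l]$ denote the coefficient of $z^l$. Let $e_1,\dots,e_p$ be the unit vectors, and put
$$
\delta=(1,\dots,p),\qquad A_l=\det\big[z_\beta^{l_\alpha}\big]_{\alpha,\beta=1,\dots,p},\qquad
L=\sum_{j=1}^p z_j^{-1},\qquad R=\sum_{j=1}^p z_j .
$$
Since $A_l$ is the antisymmetrization of $z^l$, while $L$ and $R$ are symmetric,
\begin{equation}\label{step}
LA_l=\sum_{j=1}^pA_{l-e_j},\qquad RA_l=\sum_{j=1}^pA_{l+e_j}.
\end{equation}
Let $l_1<\dots<l_p$ be the positions of the walkers. A forbidden move gives a determinant with two equal rows, so the sums in (\ref{step}) list exactly the allowed moves. Also, $z^l$ is the only monomial of $A_l$ with increasing exponents. Hence, for any prescribed sequence of $a$ $L$'s and $b$ $R$'s,
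\begin{equation}\label{walk}
\#\{\text{walks from $\delta$ to $l$}\}=[z^l]\,L^aR^bA_\delta .
\end{equation}

Turning to permutations, read $n$ independent uniform numbers from $(0,1)$ one after another. Their relative order is a uniform random permutation. At each stage let $x_j$ $(j=1,\dots,p)$ be the least last term of an increasing subsequence of length $j$ among the numbers read, with $x_j=1$ if there is none. Put $x_0=0$, so that $0=x_0\le x_1\le\dots\le x_p\le1$. The next number $y$ ends an increasing subsequence of length $j$ exactly when $y>x_{j-1}$. So if $x_{j-1}<y<x_j$, then $y$ replaces $x_j$ and nothing else changes. If $y>x_p$, an increasing subsequence of length $p+1$ has appeared, and we stop.

Let $q_n(x)$ be the probability that this procedure, started from $x=(x_1,\dots,x_p)$, reads $n$ numbers without stopping. Then $f_{np}=n!\,q_n(1,\dots,1)$, and conditioning on the first number gives
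\begin{equation}\label{rec}
q_0=1,\qquad
q_{n+1}(x)=\sum_{j=1}^p\int_{x_{j-1}}^{x_j}q_n(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_p)\,dy .
\end{equation}
We claim that
\begin{equation}\label{sol}
q_n(x)=[z^\delta]\,\Phi_n,\qquad\text{where}\quad \Phi_n=e^{x_1/z_1+\dots+x_p/z_p}\,R^nA_\delta .
\end{equation}
By homogeneity in $z$, only the term of order $n$ in the exponential series contributes. So this coefficient is a polynomial in $x$, and it equals $1$ when $n=0$. Suppose that (\ref{sol}) holds for $n$. As $e^{y/z_j}$ has antiderivative $z_je^{y/z_j}$, the $j$th integral in (\ref{rec}) equals
\begin{equation}\label{int}
[z^\delta]\,z_j\Phi_n\;-\;[z^{\delta-e_j}]\,\Phi_n\big|_{x_j=x_{j-1}} .
\end{equation}
The second term is zero. For $j>1$, setting $x_j=x_{j-1}$ makes $\Phi_n$ antisymmetric in $z_{j-1}$ and $z_j$, and these variables have equal exponents in $z^{\delta-e_j}$. For $j=1$, setting $x_1=0$ leaves only positive powers of $z_1$ in $\Phi_n$, and $z_1$ has exponent zero in $z^{\delta-e_1}$. The first terms of (\ref{int}) sum over $j$ to $[z^\delta]R\,\Phi_n=[z^\delta]\Phi_{n+1}$, which proves (\ref{sol}). Putting $x=(1,\dots,1)$ we obtain
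\begin{equation}\label{end}
f_{np}=n!\,[z^\delta]\,e^{L}R^nA_\delta=[z^\delta]\,L^nR^nA_\delta .
\end{equation}
Comparison with (\ref{walk}) completes the proof of the main result.

\begin{prop}\label{p1}
Let $p\ge1$ and $n\ge0$, and fix any sequence of $n$ $L$'s and $n$ $R$'s. Exactly $f_{np}$ walks of $p$ random turns walkers follow this sequence, starting and finishing at the sites $1,\dots,p$.
\end{prop}

The integral formulas discussed in \cite{Fo} follow at once. By antisymmetry, the coefficient of $z^\delta$ in $(L+R)^{2n}A_\delta$ is $1/p!$ times the constant term of $(L+R)^{2n}A_\delta A_{-\delta}$. With $z_j=e^{i\theta_j}$, the total number of closed walks is therefore
$$
\binom{2n}{n}f_{np}=\frac1{p!\,(2\pi)^p}\int_{[-\pi,\pi]^p}
\Big(\sum_{j=1}^p2\cos\theta_j\Big)^{2n}\prod_{\alpha<\beta}|e^{i\theta_\alpha}-e^{i\theta_\beta}|^2\,d\theta_1\cdots d\theta_p ,
$$
which is the formula of Rains \cite{Ra}.

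We come now to the scaling limit. Take the sequence $L^nR^n$ and $p\ge n$. By Proposition~\ref{p1} there are $n!$ walks, and we give them equal probability. Relabel the site $l$ as $m=1-l$, so that the walkers start at $0,-1,\dots,1-p$ and the first $n$ steps increase $m$. For a finite set $X$ of positive sites, let $P_n(X)$ be the probability that all of them are occupied at time $n$. Only the leading $n$ walkers can move, so $P_n(X)$ does not depend on $p\ge n$.

The generating function of $P_n(X)$ is known \cite{BOO,Jo01}. We rederive it by the standard method of inverting a Gram matrix \cite{TW98,BR}. Let $E$ be the $\mathbb Z\times\mathbb Z$ matrix with $E(m,j)=t^{m-j}/(m-j)!$ for $m\ge j$ and $E(m,j)=0$ otherwise. Let $E_p$ consist of its columns $-p<j\le0$, and put $G_p=E_p^TE_p$. Suppose the walkers can reach a $p$-element set $S$ in $N(S)$ ways by steps that all increase $m$. The number $n$ of steps is determined by $S$. Since $e^{tR}A_\delta=\det[e^{tz_\beta}z_\beta^{\alpha}]$, a translate of (\ref{walk}) shows that $t^nN(S)/n!$ is the minor of $E_p$ on the rows $S$. For a diagonal matrix $g$ supported on $X$, the Cauchy--Binet formula now gives
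\begin{equation}\label{cb}
\sum_S\Big(\frac{t^nN(S)}{n!}\Big)^2\prod_{m\in S}(1+g_m)
=\det\big(E_p^T(1+g)E_p\big)=\det G_p\,\det\big(1+gE_pG_p^{-1}E_p^T\big),
\end{equation}
the last determinant being taken over $X$.

We let $p\to\infty$ in (\ref{cb}) as an identity of formal power series in $t$. The $(m,j)$ entries of $E_p$ and $G_p$ are divisible by $t^{|m-j|}$, and $G_p\equiv1 \pmod t$. So the matrix products and the series $G_p^{-1}=\sum_{r\ge0}(1-G_p)^r$ make sense for $p=\infty$, and each coefficient of each entry takes its $p=\infty$ value once $p$ is large. Moreover $N(S)^2$ counts the closed walks which are at $S$ at time $n$, so the case $g=0$ gives $\det G_p=\sum_nf_{np}t^{2n}/n!^2\to e^{t^2}$.

The Toeplitz matrices $E$ and $E^T$ commute, so $G_\infty$ is the block of $EE^T$ with nonpositive indices. As $E$ is triangular, $G_\infty=FF^T$, where $F$ is the same block of $E$. The inverse of $F$ is obtained by changing $t$ to $-t$. Thus $E_\infty G_\infty^{-1}E_\infty^T=BB^T$ with $B=E_\infty(F^{-1})^T$, and for $m>0\ge j$ the entries of $B$ are Bessel functions,
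$$
B(m,j)=\sum_{r\ge0}\frac{t^{m-j+r}}{(m-j+r)!}\,\frac{(-t)^r}{r!}=J_{m-j}(2t).
$$
Extracting the coefficient of $\prod_{m\in X}g_m$ from (\ref{cb}) yields
\begin{equation}\label{gf}
\sum_{n\ge0}P_n(X)\frac{t^{2n}}{n!}=e^{t^2}\det\big[K_t(m,m')\big]_{m,m'\in X},\qquad
K_t(m,m')=\sum_{r\ge0}J_{m+r}(2t)J_{m'+r}(2t).
\end{equation}
Both sides are entire in $t$, because $P_n(X)\le1$ and $|J_m(2t)|\le e^{|t|^2}|t|^m/m!$ for $m\ge0$.

To return to fixed $n$ we use Cauchy's formula, as is done in \cite{BOO} in the bulk and in \cite{Bo} for the longest increasing subsequence. Dominated convergence will be enough. Put $\eps=n^{-1/6}$, and give the site $m$ the scaled position
\begin{equation}\label{sc}
\xi=\eps\,(m-2\sqrt n).
\end{equation}
Let $t=\sqrt n\,e^{iv/\sqrt n}$ with $|v|\le\pi\sqrt n/2$, and note that $s=t-\sqrt n$ satisfies $|s|\le|v|$. In the integral $J_m(2t)=\frac1{2\pi i}\oint e^{t(\zeta-1/\zeta)}\zeta^{-m-1}d\zeta$ substitute $\zeta=e^{\eps w}$, $w=1+iu$. This gives
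$$
\eps^{-1}J_m(2t)=\frac1{2\pi}\int_{-\pi/\eps}^{\pi/\eps}
\exp\Big(2\eps^{-3}(\sinh\eps w-\eps w)-\xi w+2s\sinh\eps w\Big)\,du .
$$
The first term of the exponent has real part
$$
2\eps^{-3}(\sinh\eps-\eps)-2\eps^{-3}(1-\cos\eps u)\sinh\eps\;\le\;1-4u^2/\pi^2 ,
$$
and $|\sinh\eps w|\le\cosh1<2$. So the integrand is at most $\exp(1-4u^2/\pi^2-\xi+4|v|)$ in modulus, and $|\eps^{-1}J_m(2t)|\le Ce^{4|v|-\xi}$ for an absolute constant $C$. If $n\to\infty$ with $v$ fixed and $\xi\to\eta$, then by dominated convergence
$$
\eps^{-1}J_m(2t)\to\frac1{2\pi}\int_{-\infty}^\infty e^{w^3/3-\eta w}\,du=\Ai(\eta).
$$
Now $\eps^{-1}K_t(m,m')$ is a Riemann sum, of mesh $\eps$, of products of two such factors. It is therefore bounded by $C'e^{8|v|-\xi-\xi'}$, and when $\xi\to\eta$ and $\xi'\to\eta'$ it tends, again by dominated convergence, to
\begin{equation}\label{airy}
K(\eta,\eta')=\int_0^\infty\Ai(\eta+\tau)\Ai(\eta'+\tau)\,d\tau
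=\frac{\Ai(\eta)\Ai'(\eta')-\Ai'(\eta)\Ai(\eta')}{\eta-\eta'} .
\end{equation}
(For the second equality, shift both arguments of the numerator by $\tau$ and differentiate in $\tau$, using $\Ai''(x)=x\Ai(x)$.)

Since (\ref{gf}) is even in $t$, Cauchy's formula needs only half of the circle $|t|=\sqrt n$. For $X=\{m_1,\dots,m_k\}$ it reads
$$
\eps^{-k}P_n(X)=\int_{-\pi\sqrt n/2}^{\pi\sqrt n/2}W_n(v)\,
\det\big[\eps^{-1}K_t(m_\alpha,m_\beta)\big]_{\alpha,\beta=1,\dots,k}\,dv,\qquad
W_n(v)=\frac{n!\,e^{t^2}}{\pi\sqrt n\;t^{2n}} .
$$
The case $k=0$ shows that $W_n$ has integral $1$. From $n!\le e\,n^{n+1/2}e^{-n}$ we get
$$
|W_n(v)|\le e^{-2n\sin^2(v/\sqrt n)}\le e^{-8v^2/\pi^2}.
$$
This Gaussian absorbs the factor $e^{8k|v|}$ in the bound for the determinant, so that
\begin{equation}\label{dom}
\eps^{-k}P_n(X)\le C_k\,e^{-2(\xi_1+\dots+\xi_k)} .
\end{equation}
If $\xi_\alpha\to\eta_\alpha$, then for each $v$ the determinant tends to the constant $\det[K(\eta_\alpha,\eta_\beta)]$. Subtracting this constant under the integral sign and applying dominated convergence proves the second result.

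\begin{prop}\label{p2}
Let $p\ge n$ adjacent walkers perform a uniformly chosen closed walk with the sequence $L^nR^n$. Let $m_1,\dots,m_k$ be distinct sites, depending on $n$, whose scaled positions (\ref{sc}) tend to real numbers $\eta_1,\dots,\eta_k$. Then, with $K$ given by (\ref{airy}),
$$
\lim_{n\to\infty}n^{k/6}P_n(\{m_1,\dots,m_k\})=\det\big[K(\eta_\alpha,\eta_\beta)\big]_{\alpha,\beta=1,\dots,k}.
$$
\end{prop}

These determinants are the correlation functions of the GUE at the soft edge \cite{Fo93,TW94}. To pass to individual walkers, note that (\ref{dom}) allows the limit to be summed over the sites in a half line $\xi>\xi_0$. So the joint factorial moments of the numbers of walkers in disjoint subintervals of this half line converge. By Hadamard's inequality the limits of order $k$ are at most $\big(\int_{\xi_0}^\infty K(\eta,\eta)\,d\eta\big)^k$, and hence they determine the limiting law. The $j$th walker lies beyond a given point exactly when at least $j$ walkers do, and its displacement differs from its position by $j-1$. Thus the scaled maximum displacements of any fixed number of leading walkers converge jointly in law to the largest points of the soft edge process. In the language of tableaux this is the theorem of \cite{Ok,BOO,Jo01}, and of \cite{BDJ} for the first walker.

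In physical terms, the leading walker travels a distance of about $\mu=2\sqrt n$ and fluctuates on the scale $n^{1/6}\propto\mu^{1/3}$. This is the growth exponent pointed out in \cite{Fo}. Here it comes from the cubic term of $\sinh\eps w$.

\subsection*{Acknowledgement}
The vanishing of the boundary term in (\ref{int}) is adapted from the determinantal transition probabilities of Sch\"utz \cite{Sz}, Warren \cite{Wa} and Johansson \cite{Jo10}. The last of these papers also reaches the longest increasing subsequence without tableaux, as a limit of geometric last passage percolation. What is offered as new is the direct solution (\ref{sol}) of (\ref{rec}), and the proof of Proposition \ref{p1} which it gives.

\end{document}
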